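\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\title[Strong unique continuation on RCD spaces]{Strong unique continuation on RCD spaces:\\ the sharp dimension and the exceptional sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deng and Zhao showed that for $N\geq 4$ a nonzero harmonic function on an $\RCD(K,N)$ space can vanish to infinite order at a singular point. We prove that this is possible if and only if $N>2$. For non-collapsed spaces of dimension $n\geq4$ we show that the point can be replaced by any compact set which the maximum principle allows, and that the rate of vanishing can be prescribed as well. These spaces have no singular points, and they are arbitrarily small perturbations of any given manifold with $\Ric>K$.
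\end{abstract}

\maketitle

\section{Introduction}

A nonzero solution of a second order elliptic equation with Lipschitz leading coefficients has no zero of infinite order. The theory begins with Carleman \cite{Ca}. The Lipschitz case is due to Aronszajn, Krzywicki and Szarski \cite{AKS}, and Garofalo and Lin \cite{GL} reached it through the frequency function. In dimension at least three, Pli\'s \cite{Pl} and Miller \cite{Mi} found equations with H\"older coefficients and nonzero solutions which vanish on open sets.

For harmonic functions on $\RCD(K,N)$ spaces the problem was taken up by Deng and Zhao \cite{DZ}. They proved weak unique continuation for $N=2$. For $N\geq 4$ they disproved strong unique continuation, at the tip of a weighted version of the horn of Cheeger and Colding \cite{CC}, and they asked whether it can also fail at a regular point. Their sequel \cite{DZ2} treats eigenfunctions and the heat equation, and Violo \cite{V} raised the question for non-collapsed spaces. More recently, Honda and Lu \cite{HL} proved unique continuation for waves when the regular set has a Lipschitz Riemannian structure. Kalaj and Mitrovi\'c \cite{KM} built a harmonic function of polynomial growth and unbounded frequency on a five-manifold with $\Ric>0$.

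We determine the values of $N$ for which the theorem of Deng and Zhao holds and, in their range $N\geq4$, the compact sets which can take the place of the tip. A function on an open subset of $(X,d,\mathfrak m)$ is harmonic if it locally minimizes the Cheeger energy. It vanishes to infinite order at $x_0$ if
\begin{equation}\label{vio}
\int_{B_r(x_0)}u^2\,d\mathfrak m=O(r^j)\quad\text{as }r\to0,\text{ for every }j.
\end{equation}
Our first two results show that the threshold is $N=2$. The positive one follows quickly from known structure theory.

\begin{Thm}\label{thm:two}
Let $N\le 2$, and let $u$ be harmonic on a connected open subset of an $\RCD(K,N)$ space. If $u$ vanishes to infinite order at one point, then $u\equiv0$.
\end{Thm}

\begin{Thm}\label{thm:cusp}
Let $N>2$, $K\in\R$ and $0<\beta<\frac12(\sqrt{N-1}-1)$. There are an $\RCD(K,N)$ space $X$ of essential dimension two and a point $o\in X$ such that every function $u$ harmonic near $o$ satisfies
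\[
\sup_{B_r(o)}|u-u(o)|\leq C\exp(-c\,r^{-\beta})\quad\text{for small }r,
\]
for some $C,c>0$. Nonconstant harmonic functions exist on a ball about $o$, and on all of $X$ if $K\le 0$.
\end{Thm}

Next we ask how large the set of zeros of infinite order can be, and how fast the function can decay there. From dimension four on, the maximum principle is the only obstruction.

\begin{Thm}\label{thm:sets}
Let $(M,g_0)$ be a complete connected manifold of dimension $n\geq4$ with $\Ric_{g_0}>Kg_0$. Let $\Omega\subseteq M$ be open, connected and noncompact. Let $Z\subset\Omega$ be a nonempty compact set such that
\begin{equation}\label{hull}
\text{no component of $\Omega\setminus Z$ is relatively compact in $\Omega$.}
\end{equation}
Let $\epsilon\in(0,1)$, and let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing. Then there are a $C^{0,1/2}_{loc}$ metric $g$ on $M$, smooth outside $Z$, with $(1-\epsilon)g_0\le g\le(1+\epsilon)g_0$, and a $g$-harmonic function $u$ on $\Omega$, such that:
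\begin{itemize}
\item[(1)] $g$ is a uniform limit of smooth complete metrics with $\Ric\geq K$. Hence $(M,d_g,\mathcal H^n)$ is a non-collapsed $\RCD(K,n)$ space, and all its points are regular.
\item[(2)] The set of points where $u$ vanishes to infinite order is exactly $Z$.
\item[(3)] $|u(x)|\leq\omega(\dist(x,Z))$ for all $x\notin Z$ close to $Z$.
\end{itemize}
\end{Thm}

\begin{Rem}
Condition \eqref{hull} is necessary for (2), because $u$ would vanish on a relatively compact component. For $K\leq0$ one can take $\Omega=M$ to be a paraboloid, so that $u$ is global. For $K>0$ one can take $\Omega$ to be a punctured sphere. The set $Z$ may be a single point, a nowhere dense set of positive volume, or a closed ball.
\end{Rem}

We do not determine which sets can occur for $2<N<4$, and we do not prove that the range of $\beta$ in Theorem \ref{thm:cusp} is optimal.

The space in Theorem \ref{thm:cusp} is modelled on the horn of \cite{DZ}. Its cross-section is an interval, and a weight on the interval supplies the curvature which there comes from a sphere. For Theorem \ref{thm:sets} we first reduce the problem to a differential inequality, and then solve the inequality by a change of metric which almost preserves the Ricci bound. The reduction uses several known ideas. Approximate solutions with complex phase appear in the non-uniqueness theorems of H\"ormander \cite{Ho} and Alinhac \cite{Al}. Sums of peaked functions are made quantitatively transverse by Donaldson \cite{Do}. Absorbing a small error into the coefficients goes back to \cite{Pl,Mi}, and it is done under a Ricci bound in \cite{KM}. Spending a little of a Ricci bound to create large curvature on a small set is also familiar, for example from \cite{HNW}.

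\section{Strong unique continuation in $\RCD(K,2)$ spaces}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We may assume that $N=2$ and that $X$ is not a point. Let \eqref{vio} hold at $x_0$. Since $u$ is continuous and $\mathfrak m(B_r(x_0))\geq cr^2$, we have $u(x_0)=0$.

Suppose the essential dimension is one. By \cite{KL}, $X$ is a line, ray, interval or circle, and $\mathfrak m=h\mathcal H^1$ with $h$ continuous and positive away from the endpoints. The equation says that $hu'$ is constant. If $x_0$ is an endpoint, the constant is zero by the weak formulation. Otherwise $u$ is $C^1$ near $x_0$, and \eqref{vio} gives $u'(x_0)=0$. In both cases $u\equiv0$.

Suppose the essential dimension is two. Then $\mathfrak m$ is a multiple of $\mathcal H^2$ by \cite{BGHZ}, and $X$ is an Alexandrov surface by \cite{LS}. Its double is again an Alexandrov surface \cite{Pe}, and the even extension of $u$ is harmonic. So we may assume that there is no boundary.

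By Reshetnyak's theorem (\cite{Re}, cf.\ \cite{AB}), near each point lengths and areas are those of a metric $e^{2h}|dw|^2$. Here $h$ is a difference of subharmonic functions and $-\Delta h$ is the curvature measure. Cone angles are positive, so the atoms of this measure are less than $2\pi$. Jensen's inequality for the logarithmic potential, as in \cite{BM}, then gives $e^{2h}\in L^p$ near $x_0$ for some $p>1$.

The energy is conformally invariant, so $u$ is a classical harmonic function of $w$ in every chart. If $u\not\equiv0$, then by analyticity some negative power of $|u|$ is Lebesgue integrable near $x_0$. By H\"older's inequality, $|u|^{-b}$ is $\mathfrak m$-integrable there for some $b>0$. Therefore
\[
cr^2\le \mathfrak m(B_r(x_0))\leq\Big(\int_{B_r(x_0)}u^2\,d\mathfrak m\Big)^{\frac b{2+b}}\Big(\int_{B_r(x_0)}|u|^{-b}\,d\mathfrak m\Big)^{\frac2{2+b}},
\]
which contradicts \eqref{vio}.
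\end{proof}

\section{Counterexample for every $N>2$}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
Put $l=N-2$. The condition on $\beta$ says that $2\delta:=\frac l4-\beta(1+\beta)>0$.

\medskip
\textit{Step 1. The weighted surface.}

On $S=\{r>0,\ |\theta|<\theta_0\}$ let
\[
g=dr^2+f(r)^2d\theta^2,\qquad f=c_0\,r^{1+\beta}(1+r)^{-\beta},\qquad \mathfrak m=v^l\vol_g,\qquad v=\sqrt r\cos\theta .
\]
Then $f\leq c_0r$, $\ 1/r\le f'/f\leq(1+\beta)/r$ and $f''/f=\beta(1+\beta)r^{-2}(1+r)^{-2}$. The $N$-Ricci tensor is $\Ric_N=-(f''/f)g-l\,v^{-1}\Hess v$. In the orthonormal frame $e_r,e_\theta$, for small $c_0$,
\begin{align*}
\Ric_N(e_r,e_r)&=-\frac{f''}f+\frac l{4r^2}\geq\frac{2\delta}{r^2},\\
\Ric_N(e_\theta,e_\theta)&=-\frac{f''}f+\frac l{f^2}-\frac{lf'}{2rf}\geq\frac{2\delta}{f^2},\\
|\Ric_N(e_r,e_\theta)|&=\frac{l|\tan\theta|}f\Big(\frac{f'}f-\frac1{2r}\Big)\leq\frac{l(1+\beta)\tan\theta_0}{rf}.
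\end{align*}
Taking $c_0,\theta_0<1$ small, we obtain $\Ric_N\geq\delta r^{-2}g$. Let $R=\infty$ if $K\leq0$, and $R=\sqrt{\delta/K}$ otherwise. Let $X$ be the completion of $S_R=S\cap\{r<R\}$, and let $o$ be its tip.

\medskip
\textit{Step 2. The $\RCD$ condition.}

Two points $(r_i,\theta_i)$ of $S_R$ are at distance at most $|r_1-r_2|+2\theta_0f(\min r_i)<r_1+r_2$. So no shortest path between them meets $o$. Truncating the coordinates of a path shows that on a shortest path $\theta$ stays between $\theta_1$ and $\theta_2$, and $r\le\max r_i$. Thus $S_R$ is geodesically convex, and it has full measure.

An optimal transport between measures with compact support in $S_R$ therefore stays in a compact part of this smooth weighted manifold. There $\Ric_N\ge K$, and the usual Jacobian computation \cite[Theorem 1.7]{St} gives the $\CD(K,N)$ inequality. General measures follow by approximation. The minimal weak upper gradient is local, so it is the Riemannian one almost everywhere. Hence $X$ is an $\RCD(K,N)$ space.

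\medskip
\textit{Step 3. Decay at the tip.}

Let $u$ be harmonic near $o$ and put $E(r)=\int_{B_r(o)}|\na u|^2d\mathfrak m$. The flux of $u$ through $\partial B_r(o)$ is zero. Let $\bar u_r$ be the weighted mean of $u$ on this arc, whose length is $2\theta_0f(r)$. The Poincar\'e inequality on the arc gives
\[
E(r)=\int_{\partial B_r(o)}(u-\bar u_r)\,\partial_ru\ v^l\,d\mathcal H^1\leq Cf(r)E'(r).
\]
Hence $E(r)\leq C\exp(-cr^{-\beta})$. The Poincar\'e inequality on balls and the local boundedness estimate for harmonic functions give the stated bound.

\medskip
\textit{Step 4. Existence.}

Let $Y(\theta)$ be a nonconstant Neumann eigenfunction of $([-\theta_0,\theta_0],\cos^l\theta\,d\theta)$. Minimize the energy on a small ball about $o$ with boundary values $Y$. Projecting onto $Y$ in the variable $\theta$ does not increase the energy, so the minimizer has the form $h(r)Y(\theta)$. The function $h$ solves a linear ordinary differential equation which is regular on $(0,\infty)$. Its continuation gives a nonconstant harmonic function on $\{r<R\}$.
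\end{proof}

\section{Harmonic functions of prescribed size}

For a smooth function $\varphi$, at a point where $\nu=\na\varphi/|\na\varphi|$ is defined, put
\[
\cL_g\varphi=\Hess\varphi(\nu,\nu)+\max_{|e|=1,\ e\perp\nu}\Hess\varphi(e,e).
\]
Direct computation gives, for $F'>0$,
\begin{equation}\label{rules}
\cL_{e^{2f}g}\,\varphi=e^{-2f}\cL_g\varphi,\qquad \cL_g(F\circ s)=F'(s)\,\cL_gs+F''(s)|\na s|^2 .
\end{equation}
We show that if $\cL_g\varphi>0$ and $\na\varphi$ is very large, then a nearby metric has a nontrivial harmonic function bounded roughly by $e^\varphi$.

Let $(W,g)$ be a smooth Riemannian manifold of dimension $n\geq3$, possibly incomplete. Let $s:W\to(0,\infty)$ be locally Lipschitz. Let $F$ be smooth on $(0,\infty)$, with $F'\geq1$ and $F'\to\infty$ at both ends. A function of $p\in W$ is called \emph{tame} if it is bounded by $C_\epsilon F'(s(p))^\epsilon$ for every $\epsilon>0$. We assume the following.
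\begin{itemize}
\item[(a)] $\int_WF'(s)^{-1}d\vol<\infty$, and $|F^{(m)}|\leq C_{m,\epsilon}(F')^{1+\epsilon}$ for all $m\geq2$ and $\epsilon>0$.
\item[(b)] Each $p$ is the center of a coordinate ball, with $g_{ij}(p)=\delta_{ij}$, whose radius has tame reciprocal. On this ball the Lipschitz constant of $s$, and each $C^m$ norm of $g$ and $g^{-1}$, are tame functions of $p$.
\item[(c)] On this ball there is a smooth $s_p\leq s$ with $s_p(p)=s(p)$ and $\cL_g(F\circ s_p)(p)\geq F'(s(p))$. Each $C^m$ norm of $s_p$ is tame, and so is $|\na s_p(p)|^{-1}$.
\end{itemize}

\begin{Pro}\label{pro:real}
Put $\varphi=\tau F(s)$ and $k=\tau F'(s)$. For all large $\tau$ there are a smooth metric $\tilde g$ and a $\tilde g$-harmonic function $u$ on $W$, with only nondegenerate critical points, such that
\[
|\na^m(\tilde g-g)|\leq C_{m,J}\,k^{-J}\ \text{ for all }m,J,\qquad |u|+|\na u|\leq k^{J_0}e^\varphi .
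\]
The constants $C_{m,J}$ and $J_0$ do not depend on $\tau$.
\end{Pro}

\begin{proof}
All constants are independent of $\tau$. Note that $k\geq\tau$ is large everywhere. Call a tensor \emph{negligible} if its derivatives of order $m$ are bounded by $C_{m,J}k^{-J}e^\varphi$ for all $m,J$.

By (a) and (b), $k$ varies by at most a factor $2$ on $B(p,k(p)^{-1/4})$, and $\varphi$ varies by at most $1$ on $B(p,10k(p)^{-2})$. By (a), $\tau F-J\log F'$ is increasing outside a compact interval independent of $\tau$, and on that interval its derivative is at least $-C_J$. Hence
\begin{equation}\label{mono}
k(q)^{-J}e^{\varphi(q)}\leq C_J\,k(p)^{-J}e^{\varphi(p)}\qquad\text{if }s(q)\leq s(p).
\end{equation}

\medskip
\textit{Step 1. Wave packets.}

Fix $p$, write $k=k(p)$, and put $f=(\tau F(s_p)-\varphi(p))/k$. On $B(p,k^{-1/4})$ the derivatives of $f$ are tame. Rotate the coordinates so that $\na f(0)=\lambda e_n$ with $\lambda>0$, and
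\[
\mu:=\Hess f(e_n,e_n)+\Hess f(e_1,e_1)\geq1\quad\text{at }0.
\]
Put $\zeta=\lambda(e_n+ie_1)$ and $A=\Hess f(0)-\frac\mu2I$. Since $A_{11}+A_{nn}=0$, there is a real symmetric $A'$ of tame size with $A'e_1=Ae_n$ and $A'e_n=-Ae_1$. Then $(A+iA')\zeta=0$.

Let $\Phi$ be the quadratic polynomial with value $0$, gradient $\zeta$ and covariant Hessian $A+iA'$ at $0$. Extending $g$ bilinearly, we have $\langle\na\Phi,\na\Phi\rangle=O(|x|^2)$. Adding a homogeneous polynomial $\Phi_m$ of degree $m\geq3$ changes this expression by $2\zeta\cdot\partial\Phi_m+O(|x|^m)$. The operator $\zeta\cdot\partial$ maps the homogeneous polynomials of degree $m$ onto those of degree $m-1$, with a tame right inverse. So for any fixed $l$ we obtain a polynomial $\Phi$ with tame coefficients and $\langle\na\Phi,\na\Phi\rangle=O(|x|^l)$. If $k$ is large in terms of $l$, then
\begin{equation}\label{gauss}
\operatorname{Re}\Phi\leq f-|x|^2/8\qquad\text{for }|x|\leq k^{-1/3}.
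\end{equation}

Let $Ta=2\langle\na\Phi,\na a\rangle+a\Delta\Phi$. Degree by degree, in the same way, we find polynomials $a_0,\dots,a_l$ with tame coefficients such that
\[
Ta_0=O(|x|^l),\qquad Ta_i+\Delta a_{i-1}=O(|x|^l)\ \text{ and }\ a_i(0)=0\quad(i\geq1).
\]
We may prescribe $a_0=1+O(|x|)$, or $a_0=x_j+O(|x|^2)$ with $2\leq j\leq n-1$. For $a=\sum k^{-i}a_i$ we get, with tame implied constants,
\[
e^{-k\Phi}\Delta(e^{k\Phi}a)=k^2O(|x|^l)+k^{-l}\Delta a_l .
\]

Multiply $e^{\varphi(p)+k\Phi}a$ by a cutoff at radius $k^{-1/3}$. By \eqref{gauss} and $s_p\le s$, the cutoff produces a negligible error. For the first choice of $a_0$, divide by $k\lambda$ and take real and imaginary parts. For the others, take real parts. This gives real functions $w_{p,1},\dots,w_{p,n}$ such that $e^{-\varphi(p)}\na w_{p,j}(p)$ is close to $e_j$, and
\[
|\na^mw_{p,j}|\leq C_{m,l}k^{m+1}e^\varphi,\qquad|\na^m\Delta w_{p,j}|\leq C_{m,l}k^{m+3-l/3}e^\varphi .
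\]
Now let $l$ depend on $p$ and tend to infinity slowly enough with $k(p)$. Then $|\na^mw_{p,j}|\leq C_mk^{m+2}e^\varphi$, and $\Delta w_{p,j}$ is negligible, uniformly in $p$. Put $r_p=k(p)^{-5}$. On $B(p,2r_p)$ the matrix $\mathsf W$ with columns $e^{-\varphi(p)}\partial w_{p,j}$ has a uniformly bounded inverse.

\medskip
\textit{Step 2. A sum with nondegenerate critical points.}

Choose $\mathcal P\subset W$ so that the balls $B(p,r_p)$, $p\in\mathcal P$, cover $W$ and the balls $B(p,r_p/5)$ are disjoint. By (a),
\begin{equation}\label{sum}
\sum_{p\in\mathcal P}k(p)^{-5n-1}\leq C/\tau .
\end{equation}
Let $u_0=\sum_{p,j}\xi_{p,j}w_{p,j}$, where the $\xi_p$ are independent and uniform in $[-1,1]^n$. At most $Ck^{5n}$ terms are nonzero at any point. So $\Delta u_0$ is negligible, and each derivative of $u_0$ is bounded by $e^\varphi$ times a power of $k$.

Fix $p$ and all $\xi_q$ with $q\neq p$. On $B(p,2r_p)$ write
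\[
\partial u_0=e^{\varphi(p)}\,\mathsf W(x)\,(\xi_p-\Psi(x)).
\]
Here $\Psi$ does not depend on $\xi_p$, and the $C^2$ norms of $\mathsf W$ and $\Psi$ are at most $k^{J_1}$, with $J_1=J_1(n)$. Put $h=k^{-nJ_1-5n-1}$. Call $\xi_p$ \emph{bad} if at some $x\in B(p,r_p)$ we have $|\xi_p-\Psi(x)|\leq h^2$ and $D\Psi(x)$ has a singular value at most $h$.

Cover the ball by at most $Ch^{-n}$ cubes of side $h$. If a cube contains a point with such a singular value, then the $h^2$-neighborhood of its image lies in a box with $n-1$ sides $Ck^{J_1}h$ and one side $Ck^{J_1}h^2$. So $\xi_p$ is bad with probability at most $Ck^{nJ_1}h=Ck^{-5n-1}$. By \eqref{sum} we can fix the coefficients so that none is bad.

Differentiating the formula for $\partial u_0$, we find $J_2\geq2$ such that $|\na^mu_0|\leq k^{J_2}e^\varphi$ for $m\leq3$, and
\[
|\na u_0|\leq k^{-J_2}e^\varphi\quad\Longrightarrow\quad|(\Hess u_0)^{-1}|\leq k^{J_2}e^{-\varphi}.
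\]
For a critical point $c$ of $u_0$ put $B_c=B(c,k(c)^{-3J_2})$. By the inverse function theorem, the balls $4B_c$ are disjoint and
\begin{equation}\label{lower}
|\na u_0|\geq k^{-5J_2}e^\varphi\quad\text{outside }\textstyle\bigcup_cB_c .
\end{equation}

\medskip
\textit{Step 3. The error as a divergence.}

Solve $\Delta v_c=\Delta u_0$ on $4B_c$ with zero boundary values. By Schauder estimates on the rescaled ball, $v_c$ is negligible. Put $u=u_0-\sum\chi_cv_c$, where $\chi_c$ is a cutoff in $4B_c$ equal to $1$ on $3B_c$. Then $E=\Delta u$ is negligible and vanishes on each $3B_c$. The critical points of $u$ are nondegenerate, and \eqref{lower} holds for $u$ up to a factor $2$.

By a partition of unity write $E=\sum E_p$, with $E_p$ negligible and supported in $B(p,2r_p)$. Let $\eta_p$ be a standard bump function in $B(p,r_p)$ with integral $1$. Move a distance $k^{-2}$ from $p$ in the direction of $\na s_p$, and take a point $p'\in\mathcal P$ whose ball contains the endpoint. By (b) and (c), $s(p')>s(p)$ and $d(p,p')\leq2k^{-2}$.

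Let $m_p$ be the sum of $\int E_q$ over all $q$ whose chain $q,q',q'',\dots$ contains $p$. By \eqref{mono} and \eqref{sum}, the sum converges absolutely and $|m_p|\leq C_Jk(p)^{-J}e^{\varphi(p)}$ for all $J$. The function
\[
E_p-\Big(\int E_p\Big)\eta_p+m_p(\eta_p-\eta_{p'})
\]
is negligible and has integral zero. So it is the divergence of a negligible vector field $X_p$ supported in $B(p,4k^{-2})$. Since $m_p=\int E_p+\sum_{q'=p}m_q$, the negligible field $X=\sum X_p$ satisfies $\dv X=E$.

On $3B_c$ the form $\iota_X\vol$ is closed, and the Poincar\'e lemma gives it a negligible primitive. Cut this primitive off and subtract its differential. In this way we arrange that $X=0$ on every $2B_c$.

\medskip
\textit{Step 4. Correcting the metric.}

Define a symmetric endomorphism by $B=I$ on the balls $2B_c$, and elsewhere by
\[
B=I-\frac{X\otimes\na u+\na u\otimes X}{|\na u|^2}+\frac{\langle X,\na u\rangle\,\na u\otimes\na u}{|\na u|^4}.
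\]
Then $B\na u=\na u-X$ is divergence free. By \eqref{lower}, $B-I$ and all its derivatives are $O(k^{-J})$ for every $J$. The metric $\tilde g=(\det B)^{1/(n-2)}g(B^{-1}\cdot,\cdot)$ satisfies $\na^{\tilde g}u\,\vol_{\tilde g}=B\na u\,\vol_g$. So $u$ is $\tilde g$-harmonic.
\end{proof}

\section{Perturbing the metric under a lower Ricci bound}

By \eqref{rules}, $F'$ can grow rapidly as $s$ decreases only where $\cL s$ is large. We now make $\cL s$ large in a thin slab, at almost no cost in the lower Ricci bound.

\begin{Pro}\label{pro:slab}
Let $\Sigma$ be a closed manifold of dimension $n-1\geq3$. Let $g_0=e^{2f}(d\rho^2+\gamma)$ be a smooth metric on $\Sigma\times[0,\rho_0]$, where $\gamma$ is a metric on $\Sigma$ depending on $\rho$. For every small $t=2^{-i}$ there are a smooth metric $g_t$ and a smooth function $s_t$, equal to $g_0$ and $\rho$ outside $\{1.1t\leq\rho\leq1.9t\}$, such that:
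\begin{itemize}
\item[(1)] $\|g_t-g_0\|_{C^{0,1/2}}+\|s_t-\rho\|_{C^1}\leq t^2$ and $\|g_t\|_{C^m}+\|s_t\|_{C^m}\leq C_mt^{-J_m}$;
\item[(2)] $\Ric_{g_t}\geq\Ric_{g_0}-tg_0$;
\item[(3)] $\cL_{g_t}s_t\geq-C$ everywhere, and $\cL_{g_t}s_t\geq t^{-2}|\na s_t|^2$ where $1.4t\leq s_t\leq1.6t$.
\end{itemize}
The constants are independent of $t$, and $J_m$ depends only on $m$.
\end{Pro}

The plan is as follows. We perturb $\rho$ by a function which is convex in some horizontal direction, except on a family of thin needles. On the needles an oscillation of the metric makes up for this. A second perturbation of the metric dominates the curvature of the oscillation. The needles are staggered, so that this second perturbation can be made on disjoint balls.

\begin{proof}
Let $L=t^{-30}$, an integer. Constants $c,C>0$ are independent of $L$, and $o(\cdot)$ refers to $L\to\infty$. Put $\mu=0.95$, $\sigma=0.01$ and
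\begin{gather*}
\alpha=L^{-3},\quad a=L^{-3.3},\quad \ell=L^{-3.4},\quad w=L^{-6},\quad\delta=L^{-7},\\
\kappa=L^{-2}/100,\qquad A=a/w=a/\alpha^2,\qquad\lambda=\kappa\delta/\alpha .
\end{gather*}

\textit{Step 1. Two model functions.}

On $\R^3$ let $S=\pi^{-2}\sum\sin^2\pi x_i$, $\ R=(S+\kappa^2)^{1/2}<1$ and $P=-R^\mu$. Then $|D^mP|\leq C_mR^{\mu-m}$. We claim that the largest eigenvalue of $D^2P$ satisfies
\begin{equation}\label{P}
\lambda_{\max}(D^2P)\geq c_0R^{\mu-2}\qquad\text{where }\dist(x,\Z^3)\geq5\kappa .
\end{equation}
The second derivative of $-(r^2+\kappa^2)^{\mu/2}$ is $\mu(r^2+\kappa^2)^{\mu/2-2}(r^2/20-\kappa^2)$. Since $S=|x|^2+O(|x|^4)$, the radial direction proves \eqref{P} on a fixed neighborhood of $\Z^3$. Elsewhere, by compactness, it is enough to find a positive direction for $\kappa=0$. If some $\cos\pi x_i=0$, take $e_i$. Otherwise take $v_i=\pi^{-1}\tan\pi x_i$. Then $DS(v)=2S$ and $D^2S(v,v)\leq2S$, so $D^2P(v,v)\geq\mu(1-\mu)S^{\mu/2}$. This proves \eqref{P}.

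Put $B=3/c_0$ and $P_0(X)=-B(1+|X|^2)^{\mu/2}$. We claim that there are a number $V$ and smooth functions $Q,Q_1$ of $(X,\theta)\in\R^3\times(\R/2\pi\Z)$, supported in $\{|X|<8\}$, such that
\begin{equation}\label{Q}
\Gamma:=\max_{v_1=1,\,|v|\leq V}D_X^2(P_0+Q)(v,v)\geq\partial_\theta Q_1+c\qquad\text{for }|X|\leq8 .
\end{equation}
Let $Q$ be $CX_2^2\cos\theta$ times a cutoff which equals $1$ for $|X|\le6$ and $0$ for $|X|\ge7$. Take $C$ so large that $\partial_2^2(P_0+Q)\geq1$ for $|X|\leq5$, $|\theta|\leq1$. On this set $\Gamma\to\infty$ uniformly as $V\to\infty$, and everywhere $\Gamma$ has a lower bound independent of $V$. So for large $V$ the mean $\bar\Gamma$ of $\Gamma$ in $\theta$ is positive for $|X|\leq5$.

For $5\leq|X|\leq8$ we have $\bar\Gamma\geq\max_vD^2P_0(v,v)$. This is positive for large $V$, since $D^2P_0$ has a positive eigenvalue there. The continuous function $\Gamma-\bar\Gamma$ has mean zero in $\theta$ and vanishes for $|X|\geq7$. Let $Q_1$ be the primitive in $\theta$, from $\theta=0$, of a close mollification of it. Then \eqref{Q} holds.

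\medskip
\textit{Step 2. Perturbing the function in a chart.}

Take a relatively compact chart $\bar y$ of $\Sigma$. Use the coordinates $y=\bar y/\ell$, $z=\rho/\ell$ and multiply metrics by $\ell^{-2}$. Then $d\rho^2+\gamma$ becomes $\bar g=dz^2+\gamma$, with $\gamma$ uniformly positive and $|D^m\gamma|+|D^mf|\leq C_m\ell^m$. Write $y'=(y_2,y_3)$. We describe the construction for $|y_2|,|y_3|\leq\frac12$. It is repeated about every point of $\Z^2$, with $\gamma$ always evaluated at the actual point. Put
\[
x_2=\frac{y_2}\delta,\qquad x_3=\frac{y_3}\delta,\qquad x_1=\frac{\alpha y_1}\delta-\frac{x_2}L-\frac{x_3}{L^2}.
\]

A \emph{pole} is a point $p$ of $(y_1,y_2,y_3)$-space with $x\in\Z^3$ and $0\leq x_2,x_3\leq L-1$. At a pole $y_1=w(L^2x_1+Lx_2+x_3)$, so the balls $B(p,w/2)$ are disjoint. Put $X_p=(x-x(p))/\kappa$. The \emph{needle} $\{|X_p|\leq8\}$ lies in $B(p,w/4)$.

Let $\chi$ be a cutoff equal to $1$ on $I=[-\frac14,L-\frac34]$ and supported in $I'=[-\frac12,L-\frac12]$. The \emph{core} is the set $\{x_2,x_3\in I\}$. Let $b$ be the $1$-periodic function of mean zero with
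\[
b''(r)=a+C_1A\,\chi_1(r/\delta)-c_LA\,\chi_2(r/\delta),\qquad|r|\leq\tfrac12 .
\]
Here $\chi_1=1$ on $I'\setminus I$, and its support has bounded measure. The function $\chi_2$ is supported in $[0,L-1]$ and equals $1$ on $[1,L-2]$. All three cutoffs take values in $[0,1]$ and have derivatives bounded independently of $L$. The number $c_L$ makes $\int b''=0$. For fixed $C_1$ we have $c_L\to1$, because $a=AL\delta$. So $-2A\leq b''\leq CA$ and $|b|+|b'|\leq Ca$. Define
\begin{align*}
\psi&=b(y_2)+b(y_3)+A\delta^2\Big(B\chi(x_2)\chi(x_3)P(x)+\kappa^\mu\sum_pQ(X_p,z/\lambda)\Big),\\
H&=a\kappa^{\mu-2}\lambda\sum_p\big(\partial_\theta Q+\gamma_{11}^{-1}Q_1\big)(X_p,z/\lambda).
\end{align*}
Let $G=aR^{\mu-2}$ in the core and $G=a$ outside it, so that $G\ge a$. Differentiation gives
\begin{equation}\label{bounds}
\begin{gathered}
|\psi|+|D\psi|\leq Ca,\qquad|D^mH|\leq C_mL^{-7.2}(\kappa\delta)^{-m},\\
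|\psi_{zz}|+|H_z|+\alpha|D\psi_z|+\alpha|DH|+\alpha^2|D^2\psi|\leq CG .
\end{gathered}
\end{equation}

\textbf{Claim.} \textit{At every point there is a $\gamma$-unit vector $e_0$ tangent to $\Sigma$ with}
\begin{equation}\label{linear}
\psi_{zz}-H_z+D^2\psi(e_0,e_0)\geq2c_1G .
\end{equation}

Outside the needles $\psi_{zz}=H_z=0$. Outside the core we have, say, $x_2\notin I$. If $x_2\notin I'$, then $\partial_2^2\psi=b''(y_2)\geq a$. If $x_2\in I'\setminus I$, then $R\geq c$, so $\partial_2^2\psi\geq a+(C_1-C)A$ with $C$ independent of $C_1$. We fix $C_1\geq C$.

In the core, associate to $v\in\R^3$ the vector
\[
\hat v=(v_1+v_2/L+v_3/L^2,\ \alpha v_2,\ \alpha v_3,\ 0,\dots,0),
\]
so that $dx(\hat v)=\alpha v/\delta$. Outside the needles, take a unit eigenvector $v$ from \eqref{P}. Then $|\hat v|\leq C$ and $D^2\psi(\hat v,\hat v)\geq a(3R^{\mu-2}-2)\geq G$.

In a needle, take $v$ which attains the maximum in \eqref{Q}. Then $\gamma(\hat v,\hat v)=\gamma_{11}+o(1)$. As a function of $X_p$, $\kappa^{-\mu}BP$ converges to $P_0$ in $C^2$. Therefore
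\[
D^2\psi(\hat v,\hat v)=a\kappa^{\mu-2}(\Gamma+o(1)),\qquad\psi_{zz}-H_z=-a\kappa^{\mu-2}\big(\gamma_{11}^{-1}\partial_\theta Q_1+o(1)\big).
\]
Now \eqref{Q} completes the proof of the claim.

\medskip
\textit{Step 3. Creating Ricci curvature on the needles.}

Let $q=\sum_{i,j=2}^3q_{ij}dy_idy_j$, where $(q_{ij})$ is the inverse of $(\gamma^{ij})_{i,j=2,3}$. This is the part of $\bar g$ orthogonal to the level sets of $y'$. Put
\[
r_0^2=q(y',y')+w^2,\qquad r_p^2=q(y'-p',y'-p')+(\kappa\delta)^2,
\]
where $p'=y'(p)$. Let $\theta_0$ be a cutoff equal to $1$ for $|y'|\leq\frac14$ and supported in $\{|y'|<\frac12\}$. Let $\theta_p$ be a cutoff at scale $w$, equal to $1$ on $B(p,w/4)$ and supported in $B(p,w/2)$. With $\Lambda=(n-2)/\sigma$ and a small constant $c_2$, define
\begin{gather*}
U=\delta\Big(\theta_0r_0^\sigma+c_2\sum_p\theta_pr_p^\sigma\Big),\qquad E=\delta\Big(1+\theta_0r_0^{\sigma-2}+\sum_p\theta_pr_p^{\sigma-2}\Big),\\
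h=-2U(\bar g+\Lambda q)+2H\,dz^2 .
\end{gather*}
The principal part of the linearized Ricci tensor is
\[
\mathcal R(h)_{ij}=\tfrac12\bar g^{kl}(\partial_k\partial_ih_{jl}+\partial_k\partial_jh_{il}-\partial_k\partial_lh_{ij}-\partial_i\partial_jh_{kl}).
\]
We claim that
\begin{equation}\label{budget}
\mathcal R(h)\geq(cE-C\delta)\bar g,\qquad|h|\leq C\delta,\qquad|Dh|^2\leq C\delta E,\qquad|D^2h|\leq CE,
\end{equation}
and that the last three bounds hold for $U$ and $H$ separately.

Let $r$ be $r_0$ or $r_p$, and first freeze $\gamma$. Then $D^2r^\sigma\geq-\sigma r^{\sigma-2}q$ and $\Delta r^\sigma\geq\sigma^2r^{\sigma-2}$. Hence
\[
\mathcal R\big(-2r^\sigma(\bar g+\Lambda q)\big)=(n-2)D^2r^\sigma+(\Delta r^\sigma)(\bar g+\Lambda q)\geq\sigma^2r^{\sigma-2}\bar g .
\]
Let $\theta$ be the corresponding cutoff and $\varsigma\in\{1,w\}$ its scale. Then $|D\theta|^2\leq C\varsigma^{-2}\theta$, and $r\leq C\varsigma$ on its support. The Cauchy--Schwarz inequality gives
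\[
\mathcal R\big(-2\theta r^\sigma(\bar g+\Lambda q)\big)\geq\big(\tfrac12\sigma^2\theta r^{\sigma-2}-C\varsigma^{\sigma-2}\big)\bar g .
\]
This remains true for variable $\gamma$, since a derivative falling on $\gamma$ or $q$ costs a factor $\ell$ in place of $1/r$. In the same way, $|D(\theta r^\sigma)|^2+|D^2(\theta r^\sigma)|\le C(\theta r^{\sigma-2}+\varsigma^{\sigma-2})$.

On $B(p,w/2)$ we have $\theta_0=1$, and $r_0$ is comparable to $w$. Since these balls are disjoint, the first term of $U$ absorbs the errors $Cc_2\delta w^{\sigma-2}$ when $c_2$ is small. Finally, $E\geq cL^{-7.09}(\kappa\delta)^{-2}$ on the needles. So \eqref{bounds} gives $|D^2H|=o(E)$ and $|DH|^2=o(\delta E)$. This proves \eqref{budget}.

We also need
\begin{equation}\label{DU}
|U_z|\leq C\ell\delta,\qquad a|DU|\leq C\delta^\sigma G .
\end{equation}
The first bound holds because $U$ depends on $z$ only through $q$. For the second, $|DU|\leq C\delta r_p^{\sigma-1}$ on $B(p,w/2)$, and $|DU|\leq C\delta w^{\sigma-1}$ elsewhere. This is at most $C\delta^\sigma$ unless the point lies in some $B(p,w/2)$ and $r_p\leq c\delta$. Such a point lies in the core, and $R\leq Cr_p/\delta$ there because $\alpha w/\delta=100\kappa$. Hence $|DU|\leq C\delta^\sigma R^{\sigma-1}\leq C\delta^\sigma R^{\mu-2}$.

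\medskip
\textit{Step 4. Patching the charts.}

Take a finite partition of unity $\pi_j$ on $\Sigma$, subordinate to charts as above. Take smooth $1$-periodic functions $\vartheta_j\geq0$ with mean $1$ and disjoint supports, and periodic $\Theta_j$ with $\Theta_j''=1-\vartheta_j$. Let $\zeta_*(\rho)$ be a cutoff at scale $t$, equal to $1$ on $[1.3t,1.7t]$ and supported in $(1.1t,1.9t)$. With $T=L^{-2}$, put
\[
\zeta=\zeta_*\sum_j\pi_j\,\vartheta_j(\rho/T),\qquad\psi_0=c_1a\,(T/\ell)^2\zeta_*\sum_j\pi_j\,\Theta_j(\rho/T).
\]
On the support of the $j$-th term of $\zeta$ we use the functions built in the $j$-th chart. Define
\begin{gather*}
\hat g=(1+\zeta H)^2dz^2+\gamma-2\Lambda\zeta Uq,\qquad s=z+\zeta\psi+\psi_0,\\
g_t=\ell^2e^{2f-2\zeta U}\hat g,\qquad s_t=\ell s .
\end{gather*}
In the coordinates $(y,z)$ we have $|D^m\zeta|\leq C_m(\ell/T)^m$, and hence $|D\zeta|^2\leq C\zeta$. Expand the Ricci tensor about $g_0$. By \eqref{budget}, the nonlinear terms and the terms containing derivatives of $\gamma$ or $f$ are $o(\zeta E+\delta)$. So
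\[
\Ric_{g_t}-\Ric_{g_0}=\mathcal R(\zeta h)+o(\zeta E+\delta)\geq\big(c\zeta E-C\sqrt{\zeta\delta E}-C\delta\big)\bar g\geq-C\delta\ell^{-2}g_0 .
\]
Since $\delta\ell^{-2}=t^6$, this proves (2).

In the original coordinates $g_t-g_0=O(L^{-7})$, and its first derivatives are $O(\delta(\kappa\delta)^{\sigma-1}/\ell)=O(L^{5.31})$. So its $C^{0,1/2}$ norm is $O(L^{-0.8})$. The $C^1$ norm of $s_t-\rho$ is $O(aT/\ell)=O(L^{-1.9})$. Every scale in the construction is comparable to a fixed power of $t$, so (1) follows.

\medskip
\textit{Step 5. The lower bound for $\cL s$.}

We work with $\hat g$ in the coordinates $(y,z)$. We have $D_ys=O(a)$ and $s_z=1+o(1)$, so $\nu=\partial_z+O(a)$. Let $e$ be the normalization of $e_0-(ds(e_0)/s_z)\partial_z$. Then $e\perp\nu$ and $e=(1+O(a))e_0+O(a)\partial_z$.

Since $a\ell/T+aT/t\leq\ell$,
\[
D^2s=\zeta D^2\psi+c_1a(\zeta_*-\zeta)\,dz^2+O(\ell).
\]
Since $a=o(\alpha)$, \eqref{bounds} gives
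\[
D^2\psi(\nu,\nu)=\psi_{zz}+o(G),\qquad D^2\psi(e,e)=(1+O(a))D^2\psi(e_0,e_0)+o(G).
\]
With $i,j$ tangent to $\Sigma$, the Christoffel symbols of $\hat g$ satisfy
\[
\Gamma^z_{zz}=\zeta(H_z+o(G))+O(\ell),\qquad\Gamma^z_{zi}=O(\zeta G/\alpha+\ell),\qquad\Gamma^z_{ij}=O(\ell).
\]
The symbols $\Gamma^z_{zi}$ enter $\Hess s(\nu,\nu)$ and $\Hess s(e,e)$ with a factor $O(a)$. The symbols with upper index $i$ are $O(\ell+\zeta|DU|+\zeta|DH|)$, and they are multiplied by $\partial_is=O(a)$. By \eqref{bounds} and \eqref{DU}, both contributions are $\zeta\,o(G)+O(\ell)$.

Now insert the lower bound for $D^2\psi(e_0,e_0)$ from \eqref{linear}, which has size $O(G)$. We obtain
\[
\cL_{\hat g}s\geq\zeta(2c_1-o(1))G+c_1a(\zeta_*-\zeta)-C\ell\geq c_1a\zeta_*-C\ell .
\]
Since $a/\ell=t^{-3}$, \eqref{rules} gives $\cL_{g_t}s_t\geq ct^{-3}\zeta_*-C$. This proves (3).
\end{proof}

\section{Proof of Theorem \ref{thm:sets}}

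\begin{proof}
We may assume $\omega(r)\leq e^{-1/r}$. Put $W=\Omega\setminus Z$.

\medskip
\textit{Step 1. A function without local maxima.}

By \eqref{hull}, there are smooth compact domains $V_j\subset\operatorname{int}V_{j+1}$, $j\in\Z$, with intersection $Z$ and union $\Omega$, each of which satisfies \eqref{hull}. Indeed, one fills in the relatively compact complementary components of smooth neighborhoods of $Z$. A given point of $W$ is eventually excluded, because it is joined to infinity in $\Omega$ by a proper path missing $Z$.

Every component of $V_{j+1}\setminus\operatorname{int}V_j$ meets $\partial V_{j+1}$. So this cobordism has a Morse function with no critical point of index $n$ \cite[Theorem 8.1]{Mil}. Joining these functions, we get a proper Morse function $\rho:W\to(0,\infty)$ without local maxima, for which each $\partial V_j=\{\rho=2^j\}$ is a regular level.

Fix disjoint closed collars $\{2^j\le\rho\le2^j+\rho_j\}$ free of critical points. In coordinates which follow the gradient lines of $\rho$, the metric $g_0$ has on each collar the form required in Proposition \ref{pro:slab}, with $e^{f}=|\na\rho|^{-1}$.

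Near a critical point $c$ write $\rho=\rho(c)+x_1^2\pm x_2^2\pm\dots\pm x_n^2$. Replace $\rho$ by $\rho+\epsilon_c|x_1|\chi_c$, where $\chi_c\geq0$ is a cutoff equal to $1$ near $c$ and $\epsilon_c>0$ is small. At a point $p$ with $\pm x_1(p)\geq0$, the smooth function $s_p=\rho\pm\epsilon_cx_1\chi_c$ touches the new function from below, and $|\na s_p(p)|$ is bounded away from zero. We make these changes in disjoint neighborhoods, and so small that the new values avoid the values of $\rho$ on the collars.

\medskip
\textit{Step 2. The slabs and the function $F$.}

Put $t_i=2^{-i}$ for $i\geq i_0$. Let $j(i)\geq1$ be a nondecreasing sequence of integers which tends to infinity. Each requirement below is met if $i_0$ is large and $j(i)$ grows slowly enough.

Apply Proposition \ref{pro:slab} with $t=t_i$ in the slab $S_i=\{t_i\leq\rho-2^{-j(i)}\leq2t_i\}$. The slabs have disjoint interiors and descend to $Z$. Together with Step 1 this gives a smooth metric $g_1$ and a locally Lipschitz function $s$ on $W$. We can arrange that $g_1-g_0$, extended by zero, is as small as we like in $C^{0,1/2}$ and tends to zero at $Z$, and that
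\begin{equation}\label{gap}
\Ric_{g_1}-Kg_1\geq\tfrac12(\Ric_{g_0}-Kg_0).
\end{equation}
Away from the neighborhoods of the critical points, let $s_p$ be $\rho$ with only the slab perturbations added.

The lower bounds for $\cL s_p(p)$ and $|\na s_p(p)|$ are locally uniform on $W$ and independent of the choice of slabs. So we can fix in advance a smooth $A>0$ on $(0,\infty)$ with
\[
A(s(p))\,|\na s_p(p)|^2\geq1+\max\{0,-\cL_{g_1}s_p(p)\}.
\]
Let $0\leq\eta\leq1$ be a nonzero smooth function supported in $[1.4,1.6]$. Define $F$ by $F(1)=0$ and
\[
(\log F')'(r)=A(r)-\sum_it_i^{-2}\,\eta\Big(\frac{r-2^{-j(i)}}{t_i}\Big)+\sum_it_i^{-2}\,\eta\Big(\frac{2^{j(i)}-r}{t_i}\Big).
\]
By \eqref{rules} and Proposition \ref{pro:slab}(3), $\cL_{g_1}(F\circ s_p)(p)\geq F'(s(p))$ on $W$.

The $i$-th term of either sum has integral $2^i\int\eta$. Let $W_i$ be the region where $s$ lies in or between the supports of the $i$-th and $(i+1)$-st terms, of either sum. It is contained in $\{|\log_2\rho|\leq j(i+1)\}$. So by letting $j(i)$ grow slowly we can ensure that any countably many fixed, locally bounded quantities are each at most $2^i$ on $W_i$ for large $i$. We apply this to:
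\begin{itemize}
\item $A$, its derivatives, $(\int_1^sA)^2$, and the volume of $W_i$;
\item the local bounds for $g_0$, $\rho$ and the functions of Step 1, and the constants in Proposition \ref{pro:slab};
\item the reciprocals of $\dist(\cdot,Z\cup\partial\Omega)$ and of the least eigenvalue of $\Ric_{g_0}-Kg_0$.
\end{itemize}
It follows that $c2^i\leq\log F'(s)\leq C2^i$ on $W_i$ for large $i$. We normalize $F'$ so that $F'\geq1$. The quantities in the list, the ratios $F^{(m)}/F'$, and the norms in Proposition \ref{pro:slab}(1) are bounded on $W_i$ by powers of $2^i$. Hence they are tame, and (a), (b) and (c) hold for $g_1$, $s$ and $F$.

\medskip
\textit{Step 3. The metric.}

Let $\tilde g$ and $u$ be given by Proposition \ref{pro:real}. The tensor $\tilde g-g_1$ and its derivatives are $O(k^{-J})$ for every $J$, and $1/\dist(\cdot,Z\cup\partial\Omega)$ is tame. So this tensor extends by zero to a smooth tensor on $M$. Let $g=\tilde g$ on $W$ and $g=g_0$ elsewhere. For large $\tau$, $g$ has the stated regularity and lies between $(1\pm\epsilon)g_0$.

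For $t_i\leq\rho-2^{-j(i)}\leq1.1t_i$ we have $g_1=g_0$. Let $\chi_i(\rho)$ increase from $0$ to $1$ across this interval, and put $g^{(i)}=g_0+\chi_i(g-g_0)$. These metrics are smooth and complete, and they converge uniformly to $g$.

The derivatives of $\chi_i$ are tame, uniformly in $i$. So on $W$ the Ricci tensor of $g^{(i)}$ differs from that of $g_1$ or of $g_0$ by $O(k^{-1})$. By \eqref{gap} and the last item of the list, $\Ric_{g^{(i)}}\geq Kg^{(i)}$ for all $i$ once $\tau$ is large. The $\RCD$ condition is stable under this convergence. Since $g$ is continuous, $\vol_g=\mathcal H^n$, every tangent cone is $\R^n$, and the Cheeger energy is the Riemannian one. This proves (1).

\medskip
\textit{Step 4. The function.}

On the part of $W_i$ near $Z$ we have $\log k\leq C2^i$ and $F(s)\leq-t_i\exp(c2^i)$. So $|u|+|\na u|\leq\exp(-2^i)$ there for large $i$. The distance from $W_i$ to $Z$ has a positive lower bound which depends only on $j(i+1)$. If $j(i)$ grows slowly enough, it follows that
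\[
|u|+|\na u|\leq\omega(\dist(\cdot,Z))\qquad\text{near }Z.
\]
Extend $u$ by zero on $Z$. It is then locally Lipschitz on $\Omega$ and satisfies (3).

Multiply a test function by a cutoff which vanishes within distance $r$ of $Z$ and has gradient at most $1/r$. The resulting error in the weak equation is $O(\omega(2r)/r)$, which tends to zero. Thus $u$ is harmonic on $\Omega$.

By (3), $u$ vanishes to infinite order at every point of $Z$. On $W$ it is smooth and has only nondegenerate critical points, so its zeros there have order at most two. This proves (2).
\end{proof}

\end{document}
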